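\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{prm}{Problem}

\begin{document}

\title[Spectra of linear pencils]{Spectra of linear pencils on small matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\dots,A_g$ be complex $n\times n$ matrices. We show that the
eigenvalues of $\sum A_i\otimes X_i$, for matrices $X_i$ of size
$k=(\log n)^{O(\log\log n)}$, determine the composition factors of the
tuple. Hence Christensen's property $kL$ implies simultaneous
triangularizability for such $k$. If the tuple is irreducible, then
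matrices $X_i$ of size $(\log n)^{O(\log\log n)}$ produce a simple
eigenvalue, which is a quantitative form of the Klep--Vol\v ci\v c
version of Kippenhahn's conjecture. In both statements a size of order
$\log n$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Given a tuple $A=(A_1,\dots,A_g)$ of complex $n\times n$ matrices, the
value of its \emph{pencil} at a tuple $X=(X_1,\dots,X_g)$ of $k\times k$
matrices is
$$L_A(X)=A_1\otimes X_1+\dots+A_g\otimes X_g .$$
We use the same notation when the $X_i$ are rectangular. For a word
$w=x_{i_1}\cdots x_{i_d}$ we put $A_w=A_{i_1}\cdots A_{i_d}$. The
\emph{composition factors} of $A$ are those of $\C^n$ as a module over
the free algebra, and $A$ is \emph{irreducible} if this module is simple.

There are two classical attempts to read the structure of $A$ from the
eigenvalues of $L_A(X)$. Both fail for $k=1$, and both succeed for large
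$k$. The first starts from property $L$ of Motzkin and Taussky \cite{MT},
which is the case $k=1$ of a notion due to Christensen \cite{Ch}.

\begin{defn}
The tuple $A$ has \textbf{property $kL$} if there is a tuple $B$ of
diagonal $n\times n$ matrices such that $L_A(X)$ and $L_B(X)$ have the
same characteristic polynomial for every $X\in M_k(\C)^g$.
\end{defn}

A simultaneously triangularizable tuple has property $kL$ for all $k$,
and Christensen proved the converse for $k$ large enough. He also showed
that a unital linear map $\varphi$ from a Banach algebra to $M_n(\C)$ is
multiplicative modulo the radical, provided that
$\varphi\otimes\mathrm{id}_{M_k}$ preserves invertibility for $k$ large
enough.

The second attempt is the conjecture of Kippenhahn \cite{Ki} that two
Hermitian matrices have a common proper invariant subspace if all their
real linear combinations have a multiple eigenvalue. Laffey \cite{La}
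disproved it. Klep and Vol\v ci\v c \cite{KV} showed that for an
irreducible Hermitian tuple, $L_A(X)$ does have a simple eigenvalue for
some Hermitian tuple $X$ of some size; see also \cite{HKV}.

We ask how large $k$ has to be in these theorems. By taking the $X_i$ to
be weighted cyclic shifts of size $k$, one recovers from the pencil the
traces $\tr A_w$ for all words of length $k$. This route needs $k$ to be
at least linear in $n$, since words of that length may be required to
span $M_n(\C)$; see \cite{VGSA} for the present bounds on these lengths.
We know of no published sufficient value of $k$ that is sublinear in $n$.
Put
\begin{equation}\label{kappa}
\kappa(n)=2^{4j^2},\qquad\text{where } j=\lceil\log_2\log_2(2n^2)\rceil .
\end{equation}
Thus $\kappa(n)=(\log n)^{O(\log\log n)}$, which grows more slowly than
any positive power of $n$. We prove the following.

\bigskip
{\bf Theorem \ref{thm-det}.} If $k\ge\kappa(n)$, the characteristic
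polynomials of $L_A(X)$ for $X\in M_k(\C)^g$ determine the composition
factors of $A$. In particular, property $kL$ implies simultaneous
triangularizability.

\medskip
{\bf Theorem \ref{thm-simple}.} If $A$ is irreducible, $n\ge2$ and
$k\ge\kappa(n)\bigl(1+2\log_2(n\kappa(n))\bigr)$, then $L_A(X)$ has a
simple nonzero eigenvalue for some tuple $X$ of Hermitian $k\times k$
matrices.
\bigskip

Theorem~\ref{thm-pres} gives the bound $\kappa(n)$ for invertibility
preserving maps. None of the bounds depends on $g$. By
Example~\ref{ex}, none of them can be lowered below $\log_4 n$. We do not
determine the exact order of growth: the factor $\log\log n$ in the
exponent remains.

The tool is Proposition~\ref{prop}, which says that a polynomial whose
coefficient matrices have low rank cannot vanish on all matrices of
rather small size. It is proved in characteristic $2$, where generic
matrices can be degenerated so that every polynomial in them has a scalar
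leading term. It then passes to characteristic $0$ by a valuation. The
simple eigenvalue is obtained from it by repeatedly halving a
multiplicity.

\section{Points with few distinct coordinates}

In this section $K$ is an infinite field, and each $\theta_h$ is a group
of $q$ commuting variables. The \emph{rank} of a tensor, or of a
polynomial, across a partition of its factors or variables into two sets
is the least number of products needed to express it. The next lemma is
close to the rank concentration and basis isolation arguments used in
identity testing \cite{FS,AGKS}, from which we take the recursion over
halves of an interval.

\begin{lemma}\label{colors}
Let $\Phi(\theta_1,\dots,\theta_m)$ be a nonzero polynomial, with
$m\le 2^b$. Suppose that for each $h$ it has rank at most $R$ across
$\{\theta_1,\dots,\theta_h\}$, $\{\theta_{h+1},\dots,\theta_m\}$. Then
$\Phi$ is nonzero at a point of $(K^q)^m$ whose $m$ coordinates take at
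most $1+2b\log_2R$ distinct values in $K^q$.
\end{lemma}

\begin{proof}
For an interval $I\subseteq\{1,\dots,m\}$, let $\mathcal V_I$ be the span
of the polynomials obtained from $\Phi$ by substituting constants for the
groups outside $I$. Write $\Phi=\sum_{a\le R}P_a\Psi_a$, where the $P_a$
are linearly independent and involve the groups to the left of $I$, and
the $\Psi_a$ involve the other groups. Each $\Psi_a$ is a linear
combination of specializations of $\Phi$, so it has rank at most $R$
across the right end of $I$. Hence $\dim\mathcal V_I\le R^2$. If $I$ is
split into two intervals $I'$ and $I''$, then
$\mathcal V_I\subseteq\mathcal V_{I'}\otimes\mathcal V_{I''}$.

We show by induction on $b$ that if $|I|\le2^b$, then each nonzero
$\Psi\in\mathcal V_I$ is nonzero at a point with at most
$t_b=1+b\lfloor2\log_2R\rfloor$ distinct coordinates. This is clear for
$|I|=1$. Otherwise split $I$ into intervals $I',I''$ of size at most
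$2^{b-1}$, and put $t=t_{b-1}$. Some specialization of the groups in
$I''$ turns $\Psi$ into a nonzero element of $\mathcal V_{I'}$. By
induction, we can therefore assign at most $t$ values to the groups in
$I'$ so that $\Psi$ becomes a nonzero element of $\mathcal V_{I''}$.
Apply induction again to this element. We obtain maps
$c':I'\to\{1,\dots,t\}$ and $c'':I''\to\{1,\dots,t\}$ such that
$$G(y,z)=\Psi\bigl((y_{c'(h)})_{h\in I'},\,(z_{c''(h)})_{h\in I''}\bigr)$$
is a nonzero polynomial in two $t$-tuples of groups $y,z$. Its rank across
$y,z$ is at most $R^2$.

Choose a minimal set $S\subseteq\{1,\dots,t\}$ such that $G$ stays nonzero
after setting $z_c=y_c$ for all $c\notin S$. For $T\subseteq S$ let $y^T$
be the tuple with entries $z_c$ for $c\in T$ and $y_c$ for $c\notin T$.
If $T'=S\setminus T$, then $G(y^T,y^{T'})\ne0$, as one sees by renaming
variables. For every other $T'\subseteq S$, the tuples $y^T$ and $y^{T'}$
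agree outside a proper subset of $S$, and $G(y^T,y^{T'})=0$ by minimality.
So the matrix $\bigl(G(y^T,y^{T'})\bigr)_{T,T'}$ has rank $2^{|S|}$ over
$K(y,z)$, whence $2^{|S|}\le R^2$. By the choice of $S$, the polynomial
$\Psi$ is nonzero at a point with at most $t+|S|\le t_b$ distinct
coordinates.
\end{proof}

\section{Generic matrices in characteristic 2}

Let $K\langle x\rangle$ be a free algebra on finitely many variables
$x_i$. We call $f\in K\langle x\rangle$ an \emph{identity of $M_N$} if it
vanishes on generic $N\times N$ matrices. For infinite $K$ this means
that it vanishes on $M_N(K)$. The homogeneous components of an identity
are identities, and an identity of $M_N$ is an identity of all smaller
matrix algebras.

The first lemma uses the familiar matrix representations of the Weyl
algebra in positive characteristic \cite{Re}.

\begin{lemma}\label{scalar}
Let $\operatorname{char}K=2$, let $N$ be a power of $2$, and let
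$U\subseteq K\langle x\rangle$ be a finite dimensional subspace. Let
$U_0$ consist of the identities of $M_N$ in $U$. Then there are a finite
group of commuting variables $\theta$, matrices
$Z_i(\theta,\eps)\in M_N(K[\theta,\eps])$, and a basis $u_1,\dots,u_s$ of
$U/U_0$, such that
$$u_a(Z)=\eps^{\nu_a}\bigl(\Lambda_a(\theta)I+O(\eps)\bigr)
\qquad(1\le a\le s),$$
where $\Lambda_1,\dots,\Lambda_s\in K[\theta]$ are linearly independent
over $K$.
\end{lemma}

\begin{proof}
Write $M_N=M_2^{\otimes e}$. In the $l$-th factor put
$$p_l=\alpha_lI+\eps e_{12},\qquad q_l=\beta_lI+\eps e_{21},$$
with commuting variables $\alpha_l,\beta_l$. As the characteristic is $2$,
$$q_lp_l-p_lq_l=\eps^2(e_{22}-e_{11})=\eps^2I,$$
and matrices with different indices commute. For
$S,T\subseteq\{1,\dots,e\}$ let $p_S=\prod_{l\in S}p_l$ and
$q_T=\prod_{l\in T}q_l$. The products $p_Sq_T$ form a basis of $M_N$ over
$K(\alpha,\beta,\eps)$. Taking further variables $\gamma_{iST}$, set
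$Z_i=\sum_{S,T}\gamma_{iST}\,p_Sq_T$. Then $u(Z)=0$ if and only if $u$ is
an identity of $M_N$.

Suppose $u(Z)\ne0$. Moving each $p_l$ to the left of each $q_{l'}$, we
write
$$u(Z)=\sum_{h\ge0}\eps^{2h}H_h(p,q),$$
where the $H_h$ are commutative polynomials over $K[\gamma]$, evaluated
with the $p$'s on the left. Let $h$ be least with $H_h\neq0$. Then
$u(Z)=\eps^{2h}\bigl(H_h(\alpha,\beta)I+O(\eps)\bigr)$, and
$H_h(\alpha,\beta)\ne0$. Thus the lowest coefficient of $u(Z)$ in $\eps$
is always a scalar matrix.

Filter $U/U_0$ by the order of $u(Z)$ in $\eps$, and take a basis adapted
to this filtration. Then $u_a(Z)=\eps^{\nu_a}(\lambda_aI+O(\eps))$, where
the $\lambda_a$ with a given value of $\nu_a$ are linearly independent.
Finally replace $\eps$ by $\tau\eps$ for one more variable $\tau$, and
put $\theta=(\alpha,\beta,\gamma,\tau)$ and
$\Lambda_a=\tau^{\nu_a}\lambda_a$.
\end{proof}

We measure polynomials by the ranks introduced by Nisan \cite{Ni}.

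\begin{defn}
The \textbf{width} of a homogeneous polynomial $f=\sum_{|w|=d}f_ww$ is the
largest of the ranks of the matrices $(f_{uv})_{|u|=h,\,|v|=d-h}$, for
$0\le h\le d$.
\end{defn}

For words $u,v$ write $u^{-1}fv^{-1}=\sum_wf_{uwv}\,w$. Let $U(f)$ be the
span of all these polynomials; it is a graded space of finite dimension.
Let $V$ be the span of the variables. For $m\ge1$ define
$$\Delta_mf=\sum_wf_w\sum_{w=w_0x_{i_1}w_1\cdots x_{i_m}w_m}
w_0\otimes x_{i_1}\otimes w_1\otimes\dots\otimes x_{i_m}\otimes w_m .$$
The part of $f(Z+Y)$ of degree $m$ in $Y$ is obtained from $\Delta_mf$ by
evaluating the words $w_h$ at $Z$ and the letters $x_{i_h}$ at $Y$, and
multiplying.

\begin{lemma}\label{cut}
Let $f$ be homogeneous of degree $d$ and width at most $r$.
\begin{enumerate}
\item Every homogeneous element of $U=U(f)$ has width at most $(d+1)r^2$.
\item The tensor $\Delta_mf$ lies in
$U\otimes V\otimes U\otimes\dots\otimes V\otimes U$. Its rank across any
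division of the factors into a left part and a right part is at most
$(d+1)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear combination of polynomials $u^{-1}f$, with $|u|$ fixed, has
width at most $r$, since the rows of its coefficient matrices are
combinations of rows of those of $f$. The same holds on the right. Fix
$p$ and write $f=\sum_{a\le r}g_af_a$, with the $g_a$ linearly independent
of degree $p$. Each $f_a$ is a combination of the $u^{-1}f$ with $|u|=p$.
Any combination of the $u^{-1}fv^{-1}$ with $|u|=p$ and $|v|$ fixed has
the form $\sum_a\sum_vc_{av}f_av^{-1}$, and so has width at most $r^2$.
Summing over $p$ gives (1).

Fix words and letters in all the factors of $\Delta_mf$ except the one
containing $w_h$. The coefficient left in that factor has the form
$u^{-1}fv^{-1}$, which proves the first assertion of (2). For the second,
collect the terms in which the left part contains exactly $p$ letters.
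Their sum has the form $\sum_{|u|=p,\,|v|=d-p}f_{uv}\,D(u)\otimes D'(v)$,
so it has rank at most $r$.
\end{proof}

In the next proof the same $N$ coordinates are used twice, first for
the factors $w_h$ and then for the letters between them. This resembles
the reuse of memory in catalytic computation \cite{BCKLS}.

\begin{prop}\label{prop}
Let $K$ have characteristic $0$ or $2$. A nonzero homogeneous polynomial
of degree less than $2^{2^j}$ and width at most $2^{2^j}$ is not an
identity of $M_N$ for $N\ge2^{4j^2}$.
\end{prop}

\begin{proof}
Suppose first that $K$ has characteristic $0$ and that $f$ is a
counterexample. Extend the $2$-adic valuation of $\mathbb Q$ to $K$. Scale
$f$ so that its coefficients are integral and one of them is a unit, and
pass to the residue field. The resulting polynomial is nonzero, its width
has not increased, and it still vanishes on generic $N\times N$ matrices.
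So we may assume that $K$ has characteristic $2$, and, extending it, that
$K$ is infinite.

For a power of two $\rho\ge2^j$, put $N(j,\rho)=\rho^j2^{3j(j+1)/2}$. We
prove by induction on $j$, for any number of variables, that a nonzero
homogeneous $f$ of degree $d<2^{2^j}$ and width at most $2^\rho$ is not an
identity of $M_{N(j,\rho)}$. This suffices, since $N(j,2^j)\le2^{4j^2}$.

The claim is trivial for $d\le1$, and hence for $j=0$. Let $j\ge1$ and
$d\ge2$, and put
$$N=N(j-1,4\rho),\qquad t=2^{j+2}\rho,\qquad R=2^{2\rho},\qquad
m=\lfloor\sqrt d\rfloor .$$
Then $tN=N(j,\rho)$, and
$$1\le m<2^{2^{j-1}},\qquad m\le d\le m+(m+1)m,\qquad (d+1)2^\rho\le R .$$
Assume that $f$ is an identity of $M_{tN}$. We construct a nonzero
identity of $M_N$ of degree $m$ and width at most $2^{4\rho}$,
contradicting the induction hypothesis.

Let $U=U(f)$, and let $U_0$ consist of the identities of $M_N$ in $U$. By
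Lemma~\ref{cut}(1), homogeneous elements of $U$ have width at most
$2^{3\rho}$. By induction, the graded space $U_0$ is zero in all degrees
up to $m$. Choose $0\le d_0,\dots,d_m\le m$ with $d_0+\dots+d_m=d-m$. The
component of $\Delta_mf$ with $|w_h|=d_h$ for all $h$ has the same
coefficients as $f$. Therefore the image $F$ of $\Delta_mf$ in
$$(U/U_0)\otimes V\otimes(U/U_0)\otimes\dots\otimes V\otimes(U/U_0)$$
is nonzero. Take $Z$, $u_a$, $\nu_a$ and $\Lambda_a$ as in
Lemma~\ref{scalar}, and write
$$F=\sum_{\mathbf a,\mathbf i}F_{\mathbf a,\mathbf i}\;
u_{a_0}\otimes x_{i_1}\otimes u_{a_1}\otimes\dots\otimes x_{i_m}\otimes
u_{a_m}.$$
Put $\nu(\mathbf a)=\nu_{a_0}+\dots+\nu_{a_m}$, and let $\nu$ be its least
value on the support of $F$. Let $F'$ be the sum of the terms with
$\nu(\mathbf a)=\nu$. It is the value at $\eps=0$ of the tensor with
coefficients $\eps^{\nu(\mathbf a)-\nu}F_{\mathbf a,\mathbf i}$, which
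differs from $F$ only by rescaling basis vectors. By Lemma~\ref{cut}(2),
$F'$ has rank at most $R$ across each division into a left and a right
part. Define
$$\Phi_{\mathbf i}(\theta_0,\dots,\theta_m)=
\sum_{\nu(\mathbf a)=\nu}F_{\mathbf a,\mathbf i}\,
\Lambda_{a_0}(\theta_0)\cdots\Lambda_{a_m}(\theta_m).$$
The $\Lambda_a$ being independent, some $\Phi_{\mathbf i}$ is nonzero.
Apply Lemma~\ref{colors} to it, with $b=2^{j-1}$. Since
$1+2b\log_2R=1+2^{j+1}\rho\le t$, there are $K$-points
$\theta^1,\dots,\theta^t$ and indices $c_0,\dots,c_m\in\{1,\dots,t\}$ with
$\Phi_{\mathbf i}(\theta^{c_0},\dots,\theta^{c_m})\ne0$.

Keep these points and the two indices $c_0,c_m$. In new noncommuting
variables $y_i^{cc'}$, define
$$f^*=\sum_{\mathbf i}\ \sum_{c_1,\dots,c_{m-1}=1}^t
\Phi_{\mathbf i}(\theta^{c_0},\dots,\theta^{c_m})\;
y_{i_1}^{c_0c_1}y_{i_2}^{c_1c_2}\cdots y_{i_m}^{c_{m-1}c_m}.$$
The words in this sum are distinct, so $f^*\ne0$. For $0<h<m$ and each
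fixed value of $c_h$, the corresponding part of the $h$-th coefficient
matrix of $f^*$ is obtained from $F'$ by applying linear maps to a left
and a right part of its factors. So $f^*$ has width at most $tR$. As
$\log_2t\le2+2\log_2\rho\le2\rho$, this is at most $2^{4\rho}$.

Finally, take arbitrary $Y_i^{cc'}\in M_N(K)$, let $Y_i$ be the $t\times t$
block matrix $(Y_i^{cc'})$, and substitute into $f$ the matrices
$$\diag\bigl(Z_i(\theta^1,\eps),\dots,Z_i(\theta^t,\eps)\bigr)+zY_i .$$
The result is zero identically in $\eps$ and $z$. The $(c_0,c_m)$ block of
its coefficient of $z^m$ is
$$\sum_{\mathbf a,\mathbf i}\ \sum_{c_1,\dots,c_{m-1}}
F_{\mathbf a,\mathbf i}\;u_{a_0}\bigl(Z(\theta^{c_0},\eps)\bigr)\,
Y_{i_1}^{c_0c_1}\cdots Y_{i_m}^{c_{m-1}c_m}\,
u_{a_m}\bigl(Z(\theta^{c_m},\eps)\bigr).$$
Since the leading coefficients in Lemma~\ref{scalar} are scalar, this
equals $\eps^\nu\bigl(f^*(Y)+O(\eps)\bigr)$. Hence $f^*$ is an identity of
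$M_N$, as required.
\end{proof}

\section{Pencils evaluated on $k\times k$ matrices}

From now on the field is $\C$. By \eqref{kappa} and
Proposition~\ref{prop}, a nonzero homogeneous polynomial of degree less
than $2n^2$ and width at most $2n^2$ is not an identity of
$M_{\kappa(n)}$.

\begin{lemma}\label{trace}
Let $T$ be a complex function on words, vanishing on the empty word, with
$T(uv)=T(vu)$ for all $u,v$. Suppose that the infinite matrix
$(T(uv))_{u,v}$ has rank at most $2n^2$. If $k\ge\kappa(n)$ and
\begin{equation}\label{tr}
\sum_{|w|=d}T(w)\tr X_w=0\qquad\text{for all } d\ge1,\ X\in M_k(\C)^g,
\end{equation}
then $T=0$.
\end{lemma}

\begin{proof}
Otherwise take a shortest word on which $T$ is nonzero. Let $d\ge1$ be its
length and $x_i$ its first letter. Its prefixes and suffixes index a
triangular submatrix of $(T(uv))$ with nonzero diagonal, so $d+1\le2n^2$.
The polynomial $f=\sum_{|u|=d-1}T(x_iu)\,u$ is nonzero and has width at
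most $2n^2$. Differentiating \eqref{tr} with respect to $X_i$ in a
direction $E$, and using cyclic invariance, gives $d\,\tr(Ef(X))=0$. Thus
$f$ is an identity of $M_k$, which is impossible.
\end{proof}

\begin{theorem}\label{thm-det}
Let $A,B\in M_n(\C)^g$ and $k\ge\kappa(n)$. If $L_A(X)$ and $L_B(X)$ have
the same characteristic polynomial for every $X\in M_k(\C)^g$, then $A$
and $B$ have the same composition factors, counted with multiplicity. In
particular, a tuple with property $kL$ is simultaneously triangularizable.
\end{theorem}

\begin{proof}
The function $T(w)=\tr A_w-\tr B_w$ satisfies the hypotheses of
Lemma~\ref{trace}, since $T(uv)=\tr(A_uA_v)-\tr(B_uB_v)$ and
$\tr L_A(X)^d=\tr L_B(X)^d$. So the two representations of the free
algebra have the same character, and hence the same composition factors.
If $B$ is diagonal, these all have dimension $1$.
\end{proof}

We turn to invertibility preserving maps. The first paragraph of the next
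proof is the known Gleason--Kahane--\.Zelazko argument, as adapted to
matrices in \cite{Au,Ch}.

\begin{theorem}\label{thm-pres}
Let $\mathcal A$ be a complex unital Banach algebra and
$\varphi:\mathcal A\to M_n(\C)$ a unital linear map. Suppose that
$\varphi\otimes\mathrm{id}:\mathcal A\otimes M_k(\C)\to M_{nk}(\C)$
preserves invertibility for some $k\ge\kappa(n)$. Then for all
$a,b\in\mathcal A$, the matrix $\varphi(ab)-\varphi(a)\varphi(b)$ lies in
the radical of the algebra generated by $\varphi(\mathcal A)$.
\end{theorem}

\begin{proof}
Let $\psi$ be any unital invertibility preserving linear map from a Banach
algebra to $M_s(\C)$, and put $P=\det\circ\,\psi$. The spectrum of
$\psi(x)$ lies in that of $x$. Hence $|P(x)|\le\|x\|^s$, so the
homogeneous polynomial $P$ is continuous; likewise $\tr\psi$ is
continuous. The function $P(e^{za}e^{z'b})$ of $(z,z')$ is entire, has no
zeros, and is of exponential type. It is therefore the exponential of a
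linear form, namely of $z\tr\psi(a)+z'\tr\psi(b)$. Comparing coefficients
of $zz'$ gives the first equality below, and applying
$P(e^a)=e^{\tr\psi(a)}$ to $a=\log(1-zx)$ for small $z$ gives the second:
\begin{equation}\label{gkz}
\tr\psi(ab)=\tr\bigl(\psi(a)\psi(b)\bigr),\qquad
\tr\psi(x^d)=\tr\bigl(\psi(x)^d\bigr).
\end{equation}

Both $\varphi$ and $\varphi\otimes\mathrm{id}$ preserve invertibility.
Take any $a_1,\dots,a_g\in\mathcal A$, and put $A_i=\varphi(a_i)$ and
$T(w)=\tr A_w-\tr\varphi(a_w)$. By the first equality in \eqref{gkz},
$$T(uv)=\tr(A_uA_v)-\tr\bigl(\varphi(a_u)\varphi(a_v)\bigr),$$
so $T$ is cyclically invariant and has rank at most $2n^2$. The second
equality, for $\varphi\otimes\mathrm{id}$ and $x=\sum a_i\otimes X_i$, is
\eqref{tr}. Thus $T=0$, that is,
$$\tr\bigl(\varphi(c_1)\cdots\varphi(c_d)\bigr)=\tr\varphi(c_1\cdots c_d)
\qquad\text{for all }c_1,\dots,c_d\in\mathcal A .$$
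It follows that $\tr\bigl((\varphi(ab)-\varphi(a)\varphi(b))y\bigr)=0$ for
every $y$ in the algebra generated by $\varphi(\mathcal A)$. In
characteristic $0$ this characterizes the elements of the radical.
\end{proof}

For the remaining theorem fix an irreducible tuple $A$ with $n\ge2$, and
write $L=L_A$ and $N=\kappa(n)$. For $k\ge1$ let
$\mathcal E_k\subseteq M_{nk}(\C)$ be the set of matrices
$$L(P)\bigl(I-L(Y)\bigr)^{-1}L(Q),$$
where $P$, $Y$, $Q$ are $g$-tuples of $k\times N$, $N\times N$ and
$N\times k$ matrices respectively, and $\|L(Y)\|<\frac12$ in the operator
norm.

\begin{lemma}\label{span}
The set $\mathcal E_k$ spans $M_{nk}(\C)$.
\end{lemma}

\begin{proof}
Consider the matrices $\sum_w(p^{\mathsf T}Y_wq)A_w$, for $p,q\in\C^N$ and
$Y$ near $0$. Suppose a linear functional $\phi$ on $M_n(\C)$ kills them
all. Then for each $h$ the polynomial $\sum_{|w|=h}\phi(A_w)\,w$ is an
identity of $M_N$. It has width at most $n^2$, so it is zero for $h<n^2$.
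By Burnside's theorem the $A_w$ with $|w|<n^2$ span $M_n(\C)$, and
$\phi=0$. Thus these matrices span $M_n(\C)$.

Now take $P_i=e_ap^{\mathsf T}$ and $Q_{i'}=qe_b^{\mathsf T}$, and let the
other entries of $P$ and $Q$ be zero. We see that the span of
$\mathcal E_k$ contains $A_iM_n(\C)A_{i'}\otimes e_{ab}$ for all
$i,i',a,b$. By irreducibility, the images of the $A_i$ span $\C^n$ and
their kernels intersect in $0$. Hence
$\sum_{i,i'}A_iM_n(\C)A_{i'}=M_n(\C)$.
\end{proof}

\begin{lemma}\label{halve}
Suppose that $L(X)$ has a nonzero eigenvalue of algebraic multiplicity
$m\ge2$, where $X$ has size $k$. Then for some $X'$ of size $k+2N$, the
matrix $L(X')$ has a nonzero eigenvalue of algebraic multiplicity at most
$m/2$.
\end{lemma}

\begin{proof}
After scaling $X$, the eigenvalue is $1$. Put $M=L(X)$, and consider
$$X_i(\eps)=\begin{pmatrix}X_i&\eps P_i\\ Q_i&Y_i\end{pmatrix},$$
with $Y$ of size $2N$ and $\|L(Y)\|<\frac12$. By the Schur complement
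formula, the eigenvalues of $L(X(\eps))$ near $1$ are the zeros in $z$ of
$$D(z,\eps)=\det\bigl(z-M-\eps E(z)\bigr),\qquad
E(z)=L(P)\bigl(z-L(Y)\bigr)^{-1}L(Q).$$
For small $\eps$ there are $m$ of them. Taking $Y$ block diagonal, we can
make $E(1)$ equal to any sum of two elements of $\mathcal E_k$; note that
$0\in\mathcal E_k$.

If for some $P,Y,Q$ and some small $\eps$ these $m$ eigenvalues are not
all equal, then one of them has multiplicity at most $m/2$, and we are
done. So assume they always coincide. Their common value $\mu(\eps)$ is
their mean, and so is analytic in $\eps$. Near $(1,0)$ we have
\begin{equation}\label{weier}
D(z,\eps)=(z-\mu(\eps))^m\,h(z,\eps),
\end{equation}
with $h$ analytic and nowhere zero. The logarithmic derivative in $\eps$
at $\eps=0$ shows that $\tr\bigl((z-M)^{-1}E(z)\bigr)$ has at most a
simple pole at $z=1$. If $(z-M)^{-1}$ had a pole of higher order there,
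with leading coefficient $C\ne0$, we would get $\tr(CE(1))=0$ for all
choices of $P,Y,Q$. This contradicts Lemma~\ref{span}. So the eigenvalue
$1$ of $M$ is semisimple.

Let $\Pi$ be its spectral projection, and let $\Theta$ be the operator
$\Pi E(1)\Pi$ on the $m$-dimensional image of $\Pi$. As $\eps\to0$, the
function $\eps^{-m}D(1+\eps\zeta,\eps)$ tends to a nonzero constant
multiple of $\det(\zeta-\Theta)$. By \eqref{weier}, $\Theta$ has only one
eigenvalue, and thus $m\tr\Theta^2=(\tr\Theta)^2$. Applying this to two
elements of $\mathcal E_k$ and to their sum, we obtain for their
compressions $\Theta',\Theta''$ the equality
$$m\tr(\Theta'\Theta'')=\tr\Theta'\,\tr\Theta''.$$
By Lemma~\ref{span} and bilinearity, it holds for all operators
$\Theta',\Theta''$ on the image of $\Pi$. Taking both to be the same
idempotent of rank one gives $m=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-simple}
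Let $A\in M_n(\C)^g$ be irreducible, with $n\ge2$, and let
$$k\ge\kappa(n)\bigl(1+2\log_2(n\kappa(n))\bigr).$$
Then $L_A(X)$ has a simple nonzero eigenvalue for all $X$ in a nonempty
Zariski open subset of $M_k(\C)^g$. In particular it has one for some
tuple of Hermitian matrices.
\end{theorem}

\begin{proof}
Comparing $A$ with the zero tuple in Theorem~\ref{thm-det}, we find $X$ of
size $N$ for which $L(X)$ is not nilpotent. It has a nonzero eigenvalue
of multiplicity at most $nN$. After at most $\log_2(nN)$ applications of
Lemma~\ref{halve} we reach a simple nonzero eigenvalue. Adding a zero
block brings the size up to $k$.

The set of $X\in M_k(\C)^g$ for which $L(X)$ has a simple nonzero
eigenvalue is therefore nonempty. It is constructible and open in the
usual topology, so it contains a nonempty Zariski open set. Hermitian
tuples are Zariski dense.
\end{proof}

\begin{rem}
One cannot ask for all the eigenvalues to be simple at these sizes. Let
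$A$ consist of $A_1=I$ and the matrix units $e_{1i},e_{i1}$ for
$2\le i\le n$. This tuple is irreducible, and $L_A(X)-I\otimes X_1$ has
rank at most $2k$. So every eigenvalue of $X_1$ is an eigenvalue of
$L_A(X)$ of multiplicity at least $n-2k$.
\end{rem}

\begin{example}\label{ex}
Let $g=2k$ and $n=4^k-1$. On
$\bigwedge^0\C^g\oplus\dots\oplus\bigwedge^{g-1}\C^g\cong\C^n$ let $A_i$
be exterior multiplication by $e_i$, where $e_1\wedge\dots\wedge e_g$ is
identified with $1\in\bigwedge^0\C^g$. For $X\in M_k(\C)^g$, the operator
$L_A(X)$ permutes the $g$ graded summands cyclically. On
$\bigwedge^0\C^g\otimes\C^k$ its $g$-th power is the standard polynomial
$s_{2k}(X)$, which is zero by the Amitsur--Levitzki theorem \cite{AL}.
Thus $L_A(X)$ is always nilpotent, and $A$ has property $kL$. Each $A_i$
is nilpotent, whereas $A_1\cdots A_g$ fixes the vector $1$. So $A$ is not
triangularizable.

It follows that $A$ has a composition factor of dimension at least $2$.
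Its pencil is nilpotent on $k\times k$ matrices, and so has no simple
eigenvalue there.

Finally, let $\mathcal A=\C[a_1,\dots,a_g]/(a_1,\dots,a_g)^2$, and define
$\varphi(1)=I$ and $\varphi(a_i)=A_i$. An element
$1\otimes X_0+\sum a_i\otimes X_i$ is invertible exactly when $X_0$ is,
and then its image $(I\otimes X_0)\bigl(I+L_A(X_0^{-1}X)\bigr)$ is
invertible. But the products $A_iA_{i'}$ do not all lie in the radical,
since $A_1\cdots A_g$ is not nilpotent. Hence the conclusions of all three
theorems can fail at size $k$ in dimension less than $4^k$.
\end{example}

\section{Open problems}

\begin{prm}
Does property $kL$ imply simultaneous triangularizability for some
$k=O(\log n)$? By the proof of Theorem~\ref{thm-det}, this would follow
from the conjecture of Bogdanov and Wee \cite{BW} that an identity of
$M_k$ needs algebraic branching programs of size $2^{\Omega(k)}$.
Proposition~\ref{prop} is a weak form of that conjecture.
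\end{prm}

\begin{prm}
Does the pencil of every irreducible tuple of $n\times n$ matrices have a
simple eigenvalue on matrices of size $O(\log n)$? Even granting the
Bogdanov--Wee conjecture, Lemma~\ref{halve} gives only $O(\log^2n)$.
\end{prm}

\end{document}
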